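\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,vlined,linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\dist}{\operatorname{dist}}

\title{The exact Price of Stability in routing games with edge priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a routing game with edge priorities, $k$ selfish players travel through a network over time, and right of way depends on the edge on which a player arrives. Scheffler, Strehler, and Vargas Koch proved that every single-source-single-sink game has a pure Nash equilibrium, and they placed the worst-case Price of Stability between roughly $k/4$ and $(k+1)/2$. We show that it equals $k(k+1)/(4k-2)$ for every $k$. The bound is achieved by a strong equilibrium, which we compute in polynomial time from maximum flows and stable matchings. For unit capacities, the existence result and the bound extend to arbitrarily many sources. In that setting, it is NP-hard to approximate the best equilibrium within $(1/4-\varepsilon)k$, so our guarantee is asymptotically optimal even against this weaker benchmark. For a single source, we prove hardness within a factor linear in $k$.
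\end{abstract}

\section{Motivation}

At a road junction, a driver on the minor road yields to the main road, no matter who came first. Scheffler, Strehler, and Vargas Koch~\cite{SSV} turned this rule into a packet routing game. For the symmetric game, in which all $k$ players share a source and a sink, they showed that a pure Nash equilibrium (PNE) exists and that the worst-case Price of Anarchy is $\frac{k+1}{2}$. They also gave an example in which the Price of Stability (PoS), the ratio between the best PNE and the social optimum, is
\[
\rho_k:=\frac{k(k+1)}{4k-2}=\frac k4+\frac38+O\Bigl(\frac1k\Bigr).
\]
This leaves a factor of almost two between the bounds on the PoS. Their algorithm \textsc{Pathfinder} cannot close the gap. It routes one player at a time along a path that no later player can disturb, and in some games all of its outputs cost $\frac{k+1}{2}$ times the optimum~\cite[Section~5.2]{SSV}.

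\paragraph*{Our Contribution}
We prove that the PoS never exceeds $\rho_k$, so the example from~\cite{SSV} is extremal for every $k$. This follows from a stronger existence theorem. We route all players with the same arrival time together, so that they can protect one another. The key fact is that any group which fits into the remaining network at the earliest possible arrival time can be rerouted, without losing a member, so that later players cannot delay it.

The resulting equilibrium is computable in polynomial time and is stable against coalitions. The construction works for one source with arbitrary capacities and for many sources with unit capacities. For symmetric games, it also gives the exact worst-case PoS for every prescribed length of a shortest path and every prescribed capacity of the shortest path network.

Finally, we answer the question from~\cite[Section~7]{SSV} whether finding the best PNE is NP-hard. It is hard to approximate within $k/61$ in symmetric games and within $(1/4-\varepsilon)k$ with several sources.

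Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} states the existence theorem and derives the PoS from it. The algorithm that proves this theorem is given in Section~\ref{sec:alg}. Section~\ref{sec:hard} contains the hardness results, and Section~\ref{sec:disc} lists what remains open.

\section{Pointers to the Literature}\label{sec:lit}

The results that we strengthen are Theorems~1, 6 and~7 of the preprint~\cite{SSV}. Its journal version~\cite{SSVj}, which we know through its abstract only, also shows that the existence of a PNE is NP-hard to decide in asymmetric games. We are not aware of an earlier bound on the PoS with a leading constant below $1/2$. If priorities belong to the players instead of the edges, symmetric games have PoS one, as shown by Harks et al.~\cite{HPSTV}.

Cao et al.~\cite{CCCW} study first-in first-out queues in which edge priorities only break ties. They construct equilibria player by player, also for several sources. They prove that in an equilibrium the players of each arrival time are independent of all later players, and deduce that equilibria are strong. Lemma~\ref{lem:realize} establishes the same kind of independence for our equilibria.

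Our main tool comes from the theory of stable matchings~\cite{GS}. Ostrovsky~\cite{Ost} extended stability to supply chains, Fleiner~\cite{Fle} to network flows, and Cseh et al.~\cite{CMS} to flows over time. Lemma~\ref{lem:stable} is a special case of Fleiner's existence theorem, and the vertex splitting in its proof is his. Rerouting disjoint paths while retaining their endpoints is in the spirit of Pym's linkage theorem~\cite{Pym} and of the construction of maximum Pareto optimal matchings by Abraham et al.~\cite{ACMM}.

\section{The Routing Model}\label{sec:model}

\subsection{Network and rules}

We use the model of~\cite{SSV}, but allow individual terminals. The network is a directed multigraph with integral capacities $u(e)\ge1$ and integral transit times $\tau(e)\ge0$. There is no directed cycle of transit time zero. Every edge $e$ has a priority list $\pi(e)$ of the edges that enter its tail. Player $i\in\{1,\dots,k\}$ has a source $s_i$ without incoming edges and a sink $t_i$ at finite distance $\ell_i=\dist(s_i,t_i)\ge1$. We put $\ell=\min_i\ell_i$. A strategy is a walk from $s_i$ that ends upon reaching $t_i$.

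At time $\theta=0,1,2,\dots$, a player is a \emph{candidate} for $e$ if its walk continues with $e$ and it either is still at its source or has entered its current edge $e'$ at a time $\theta'\le\theta-\tau(e')$. The candidates are sorted by the position of $e'$ in $\pi(e)$, then by $\theta'$, and then by player ID. At a source only the ID matters. The first $u(e)$ candidates enter $e$ and the others wait. Within a time step, edges are processed according to a topological order of their tails in the subgraph of edges with transit time zero.

\subsection{Costs and equilibria}

In a profile $P$, the cost $C_i(P)$ of Player $i$ is its arrival time. We write $C(P)=\sum_iC_i(P)$ and $\OPT=\min_PC(P)$. A profile is a \emph{PNE} if no player can lower its cost by changing its walk. It is a \emph{strong equilibrium} if no coalition can deviate so that all of its members lower their costs. A game is \emph{symmetric} if all sources coincide and all sinks coincide. Our positive results need only the following assumption.
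\begin{enumerate}
\item[(A)] All players have the same sink $t$. In addition, all players have the same source or all capacities are one.
\end{enumerate}
Under (A), we delete the edges that leave $t$.

\section{Results on Equilibria}\label{sec:results}

\subsection{Existence}

A set of players is \emph{compatible} if its members can be assigned shortest paths such that each edge $e$ lies on at most $u(e)$ of them. In particular, every single player forms a compatible set. The following theorem is proved in Section~\ref{sec:alg}.

\begin{theorem}\label{thm:exist}
Every game satisfying \textup{(A)} has a strong equilibrium $P$ with the following properties.
\begin{enumerate}
\item[(a)] No profile has more arrivals at time $\ell$ than $P$.
\item[(b)] If $I$ is compatible and $\ell_i\le T\le C_i(P)$ for all $i\in I$, then at least $|I|$ players arrive at time $T$ in $P$.
\end{enumerate}
It can be computed in time polynomial in $k$ and the encoding length of the network.
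\end{theorem}

\subsection{Determining the PoS}

\begin{theorem}\label{thm:pos}
In every game satisfying \textup{(A)}, the equilibrium $P$ of Theorem~\ref{thm:exist} has cost
\[
C(P)\le\frac{k(k+1)}{4k-2}\,\OPT .
\]
For every $k$, there is a symmetric game with unit capacities whose PoS equals this factor.
\end{theorem}

\begin{proof}
Let $g\ge1$ players arrive at time $\ell$ in $P$, and put
\[
L=\sum_{i=1}^k\max\{\ell_i,\ell+1\}-g\ \ge\ 2k-g .
\]
In any profile, Player $i$ pays at least $\max\{\ell_i,\ell+1\}$ unless it arrives at time $\ell$, in which case it pays one unit less. Hence (a) gives $\OPT\ge L$. Counting the remaining cost by time steps yields
\[
C(P)-L=\sum_{T\ge\ell+1}\bigl|\{i:\ell_i\le T<C_i(P)\}\bigr| .
\]
Whenever the term for $T$ is nonzero, some player arrives at time $T$ by (b). The $r$-th nonzero term is therefore at most $k-g-r$, and the sum is at most $\binom{k-g}{2}$. Since $\binom n2/(k+n)$ is nondecreasing for integers $n\ge0$, we obtain
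\[
\frac{C(P)}{\OPT}\le1+\frac{\binom{k-g}{2}}{2k-g}\le1+\frac{\binom{k-1}{2}}{2k-1}=\rho_k .
\]
Tightness is shown in the proof of~\cite[Theorem~6]{SSV}. It is also the case $\ell=b=1$ of Theorem~\ref{thm:width} below.
\end{proof}

The following notation describes our examples with unit capacities. A \emph{link} is an edge of transit time zero with its own two end nodes. An \emph{exit} is a link whose head is $t$ instead, and it may have positive transit time. We write $a:[a_1,\dots,a_r]$ to list the \emph{feeders} of link $a$ in order of decreasing priority. If $a_i$ is a link, a \emph{connector} edge of transit time zero joins its head to the tail of $a$. A feeder written $s$ is a new edge from the source $s$ to the tail of $a$, of transit time one unless stated otherwise. A \emph{chain} consists of links $z_1:[s]$ and $z_i:[z_{i-1},s]$ for $i>1$.

At most one player enters a feeder per time step. So nobody waits for a connector, and induction on time gives the following rule.
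\begin{enumerate}
\item[$(*)$] If no walk of the profile enters $a$ from a feeder ranked above $a_i$, then nobody waits when moving from $a_i$ to $a$.
\end{enumerate}

The \emph{width} $b\le k$ of a symmetric game is the largest size of a compatible set.

\begin{theorem}\label{thm:width}
For all $\ell\ge1$ and $1\le b\le k$, the largest PoS of a symmetric game with $k$ players, distance $\ell$ and width $b$ is
\[
\frac{k\ell+\sum_{i=1}^k\lfloor(i-1)/b\rfloor}{k\ell+k-b}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:exist}(b), in every step from time $\ell$ on, either at least $b$ players or all remaining players arrive. So the $i$-th arrival in $P$ takes place by time $\ell+\lfloor(i-1)/b\rfloor$. In any profile, the players who arrive at time $\ell$ use shortest paths and enter an edge $(v,w)$ only at time $\dist(s,v)$. They are thus compatible, and $\OPT\ge k\ell+k-b$.

For the lower bound, we extend the Braess-type example of~\cite{SSV}. Take a chain $z_1,\dots,z_k$ whose edges from $s$ have transit time $\ell$. Give each $z_i$ its own exit, of transit time one for $i<k$ and zero for $i=k$. Add $b-1$ edges from $s$ to $t$ of transit time $\ell$. This game has width $b$, and routing on edge-disjoint paths costs $k\ell+k-b$. By $(*)$, a player who takes a slow exit would gain by following the chain to its end. Hence at most $b$ players arrive per time step in any PNE.
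\end{proof}

This proof compares the sorted arrival times entry by entry, so it applies to other monotone symmetric objectives as well. For the latest arrival time, for instance, the worst-case PoS of symmetric games with $k\ge2$ players is exactly $k/2$.

\subsection{Limits of the assumption}

Neither part of (A) can be dropped from Theorem~\ref{thm:pos}.

\begin{proposition}\label{prop:limits}
\textup{(a)} There is a game with two players, two sources and one sink that has no PNE, although only one edge has capacity larger than one.

\textup{(b)} There are games with one source, several sinks and unit capacities in which every PNE costs at least $\bigl((2-\sqrt3)k-O(1)\bigr)\OPT$. Here $2-\sqrt3>0.267$.
\end{proposition}

\begin{proof}
(a) Join $s_1$ and $s_2$ to a node $v$. Add two parallel edges from $v$ to $w$, both preferring the edge from $s_2$, followed by an edge $(w,w')$ of capacity two and an edge $(w',t)$. All other capacities and all transit times are one. If the players choose the same parallel edge, Player~2 arrives at time~4 and Player~1 at time~5. Otherwise they enter $(w,w')$ together, the ID decides, and the arrival times are interchanged. The later player always gains by switching.

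(b) Take the network of Theorem~\ref{thm:width} with $\ell=b=1$. Players $1,\dots,n$ have sink $t$, and Player $n+i$ has the head of $z_i$ as its sink. Edge-disjoint paths give $\OPT\le k+n-1$. In a PNE, the first $n$ players all use the fast exit. One of them, say $j$, therefore enters the chain at time $n$ or later.

Suppose that a Player $i>n$ enters the chain at a time $\theta<n$ from the source edge $e$. Player $j$ does not use $e$, since it would be ahead of $i$. Removing $j$ changes nothing on the chain before time $n$, because a player who moves up into its position is held up just as $j$ was. Now let $j$ start with $e$ and follow the chain to its end. The time at which the $r$-th player on $e$ enters the chain depends only on $r$ and on the traffic from the preceding link. As $j<i$, Player $j$ arrives by time $\theta$, a contradiction.

Every PNE thus costs at least $n(n+1)/2+(k-n)n$. Choose $n=\lfloor(\sqrt3-1)k\rfloor$.
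\end{proof}

\section{Computing Equilibria}\label{sec:alg}

Throughout this section we assume (A). We first give conditions under which a flow over time is realized by an equilibrium. Then we show how to meet these conditions without losing flow.

\subsection{Secure schedules}

For each edge $e$ and time $\theta\ge0$ there is a \emph{slot} $(e,\theta)$ of capacity $u(e)$. Each source has a \emph{start slot}, whose capacity is the number of its players. We draw an arc from a start slot to every slot of an edge leaving that source. We also draw an arc $(e',\theta')\to(e,\theta)$ if the head of $e'$ is the tail of $e$ and $\theta'+\tau(e')\le\theta$. The order in which the game processes the slots is a topological order of this graph.

A slot $(e,\theta)$ is \emph{terminal} if $e$ ends in $t$, and its \emph{arrival time} is then $\theta+\tau(e)$. A \emph{trajectory} is a path from a start slot to a terminal slot. A \emph{schedule} is a multiset of trajectories that respects the capacities. Every profile produces a schedule.

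A slot is \emph{full} for a schedule $S$ if $S$ exhausts its capacity. It is \emph{open} if it is the end of a path from a start slot that contains no full slot, both ends included. For slots $x,x'$ of edges in $\pi(e)$, we write $x\succ_ex'$ if the edge of $x$ comes first in $\pi(e)$, or if the edges agree and $x$ is earlier. We write $x\succeq_e x'$ if $x\succ_e x'$ or $x=x'$.

A schedule is \emph{secure} if the following holds whenever it uses an arc $x\to y=(e,\theta)$.
\begin{enumerate}
\item[(S1)] No open slot $x'$ with $x'\to y$ satisfies $x'\succ_ex$.
\item[(S2)] Every slot $y'=(e,\theta')$ with $\theta'<\theta$ and $x\to y'$ is full, and all of its trajectories enter it from slots $x'\succeq_ex$.
\end{enumerate}
The first condition keeps additional players from taking precedence. The second says that all waiting is forced by the rules.

A schedule is \emph{$T$-complete} if no terminal slot of arrival time at most $T$ is open. A sequence $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_h$ of schedules is \emph{admissible} if, for each $T\ge 1$, the schedule $S_T$ is secure and $T$-complete and all trajectories of the \emph{group} $S_T\setminus S_{T-1}$ arrive at time $T$. Note that $S_0$ is secure and $0$-complete.

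\begin{lemma}\label{lem:realize}
From an admissible sequence with $|S_h|=k$, one can efficiently construct a strong equilibrium whose players have the same sources and arrival times as the trajectories of $S_h$.
\end{lemma}

\begin{proof}
At each source, assign the players in order of their IDs to the trajectories in order of their arrival times. By (A), two players who share a slot in any schedule have the same source. Thus:
\begin{enumerate}
\item[(i)] If two players from different groups share a slot, then the one from the earlier group has the smaller ID.
\end{enumerate}
Next, go through the used slots $x$ in topological order. Among the players of one group who proceed from $x$ to the same edge, permute the continuations of their trajectories so that smaller IDs get earlier slots. This does not affect the steps out of slots treated before. It also preserves how often each group uses each arc, so the sequence stays admissible. We obtain:
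\begin{enumerate}
\item[(ii)] If Players $i<j$ proceed from the same slot to the same edge, then $i$ is scheduled to enter it no later than $j$.
\end{enumerate}
Within a group, (ii) holds by construction. Otherwise $i$ belongs to the earlier group by (i), say that of time $T$. By (S2), the earlier slots in question are already full in $S_T$, so $j$ uses none of them.

Let each player choose the walk given by its trajectory. Fix $T$, and call the players of $S_T$ \emph{insiders} and the others \emph{outsiders}. We claim that if the insiders keep their walks, then, whatever the outsiders do, the insiders follow their trajectories and the outsiders occupy only slots that are open for $S_T$.

We use induction along the processing order. The start slot of an outsider is not full, so it is open. Consider $y=(e,\theta)$ and an insider $i$ scheduled for an arc $x\to y$. By induction, $i$ is a candidate for $y$. A candidate $j$ that is not scheduled for $y$ in $S_T$ is of one of two kinds.
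\begin{itemize}
\item Player $j$ is an outsider. It sits in an open slot $x'$, and $x\succeq_ex'$ by (S1). If $x=x'$, then $i<j$ by (i).
\item Player $j$ is an insider that sits in a slot $x'$ and is scheduled for a later slot of $e$. By (S2), $y$ is full and $x\succeq_ex'$. If $x=x'$, then $i<j$ by (ii).
\end{itemize}
So the insiders scheduled for $y$ precede all other candidates and enter. A further player can enter only if $y$ is not full. That player is then an outsider, and $y$ is open. This proves the claim.

In particular, the profile realizes the schedule. Given a coalition, let $T+1$ be the smallest cost of a member. The players of $S_T$ do not deviate. By the claim and $T$-completeness, no member can arrive by time $T$. Hence the member of cost $T+1$ does not gain.
\end{proof}

\subsection{Securing a group without losing players}

Consider a finite acyclic digraph with disjoint vertex sets $A$ and $B$, where no arc enters $A$ or leaves $B$. Every vertex strictly ranks its successors and, separately, its predecessors. Let $F^*$ be a family of vertex-disjoint $A$--$B$ paths. A path $x_0,\dots,x_r$ with $r\ge1$ \emph{blocks} $F^*$ if
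\begin{itemize}
\item $x_1,\dots,x_{r-1}$ are unused by $F^*$,
\item $x_0$ is an unused vertex of $A$, or is used and prefers $x_1$ to its successor in $F^*$, and
\item $x_r$ is an unused vertex of $B$, or is used and prefers $x_{r-1}$ to its predecessor in $F^*$.
\end{itemize}

\begin{lemma}[cf.\ Fleiner~\cite{Fle}]\label{lem:stable}
A family without blocking paths exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Form a bipartite multigraph with vertices $x^+$ for $x\notin B$ and $x^-$ for $x\notin A$. Each arc $x\to y$ gives an edge $x^+y^-$, ranked as in the digraph. For $x\notin A\cup B$, add two parallel edges $x^+x^-$. The edge $\lambda_x$ is best for $x^+$ and worst for $x^-$, whereas $\mu_x$ is worst for $x^+$ and best for $x^-$. Deferred acceptance~\cite{GS} finds a stable matching in polynomial time, that is, a matching such that no edge is preferred by both of its ends to their current situation.

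For $x\notin A\cup B$ both copies are matched, since otherwise $\lambda_x$ or $\mu_x$ would violate stability. They are matched either to each other or both along arcs. Thus the matched arcs form disjoint $A$--$B$ paths.

Suppose that $x_0,\dots,x_r$ blocks them. Then $x_0^+$ prefers $x_0^+x_1^-$ to its situation. If $r>1$, stability forces the copies of $x_1$ to be matched by $\mu_{x_1}$, so $x_1^+$ prefers $x_1^+x_2^-$. Continuing in this way, both ends prefer $x_{r-1}^+x_r^-$, a contradiction.
\end{proof}

The next lemma is the central step. The ranking of predecessors is dictated by the game, but we may choose the ranking of successors, and we use it to preserve a given flow.

\begin{lemma}\label{lem:secure}
Let $S$ be secure and $(T-1)$-complete. Let $F$ be a multiset of trajectories of arrival time $T$ such that $S+F$ is a schedule. Then there is a multiset $F^*$ of $|F|$ trajectories of arrival time $T$ such that $S+F^*$ is a secure schedule.
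\end{lemma}

\begin{proof}
\emph{Construction.} Let $X$ consist of the slots that lie on a trajectory of arrival time $T$ avoiding the full slots of $S$. Replace each slot of $X$ by as many \emph{seats} as it has spare capacity, and join two seats whenever their slots are joined. Order the seats of each edge by time, arbitrarily within a slot. A predecessor of a seat is also a predecessor of all later seats of that edge. A successor of a seat is also a successor of all earlier ones.

View $F$ as a family of disjoint paths of seats. While a path uses an arc $x\to y$ and $x$ has an arc to an unused earlier seat $y'$ of the edge of $y$, replace $y$ by $y'$. Each such step decreases the sum of the positions of the used seats. When no step is left, we call $F$ \emph{compressed}. Now delete the terminal seats that $F$ does not use. Let $B$ be the set of remaining terminal seats and $A$ the set of start seats.

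A seat of edge $e$ ranks its predecessors by $\succ_e$, breaking ties arbitrarily. Every seat ranks its successors edge by edge, and within an edge it prefers earlier seats. If $F$ uses the seat, the edge to which $F$ proceeds comes first. The order of the edges is otherwise arbitrary. Let $F^*$ be the family from Lemma~\ref{lem:stable}.

\emph{No player is lost.} Let $W$ be the set of seats at which a path to $B$ begins that is entirely unused by $F^*$. Suppose that $F^*$ misses a seat of $B$. Then $W$ contains a seat used by $F$. Let $y$ be the first such seat in topological order. It is not a start seat, as this would give a blocking path. So $y$ belongs to an edge $e$.

Let $y_1,\dots,y_r=y$ be the maximal run of consecutive seats of $e$ that ends in $y$ and is used by $F$. Let $x_1,\dots,x_r$ be their predecessors in $F$. Each $x_i$ has an arc to $y$. By the choice of $y$ we have $x_i\notin W$, so $F^*$ uses $x_i$. Since no blocking path exists and $y$ is unused, $x_i$ strictly prefers its successor in $F^*$ to $y$. As $x_i$ ranks $e$ first, this successor is a seat of $e$ before $y$.

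On the other hand, the seat just before $y_1$, if any, is unused by $F$. By compression, $x_i$ has no arc to it, and hence none to any seat of $e$ before $y_1$. So the $r$ seats $x_i$ have distinct successors among $y_1,\dots,y_{r-1}$, which is impossible. We conclude that $|F^*|=|B|=|F|$.

\emph{Security.} We now view $F^*$ as trajectories of slots again. The arcs used by $S$ still satisfy (S1) and (S2), because adding trajectories opens no slot and adds nothing to a full slot. Let $x\to y=(e,\theta)$ be used by $F^*$.

Suppose that (S1) fails because of a slot $x'$. A path witnessing that $x'$ is open can be continued along $F^*$ from $y$, so its slots lie in $X$. Each of them has a seat unused by $F^*$. These seats, followed by the seat of $y$ that is entered from $x$, form a blocking path. This proves (S1).

For (S2), let $x\to y'=(e,\theta')$ with $\theta'<\theta$. The slot $x$ is open for $S$. By (S1) for $S$, the trajectories of $S$ enter $y'$ from slots $\succeq_ex$. The same holds for $F^*$, since otherwise the arc from the seat of $x$ to the offending seat of $y'$ would block.

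It remains to show that $y'$ is full. If $y'$ is terminal, its arrival time is less than $T$, so it is full for $S$ by completeness. Otherwise $y'\in X$. Let $z$ be the seat that follows $y$ on the trajectory under consideration. Both the seat of $x$ and $z$ prefer any seat of $y'$ to the seat of $y$. An unused seat of $y'$ would therefore give a blocking path with two arcs.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg} repeatedly finds a largest possible group and secures it.

\begin{algorithm2e}[ht]
\KwIn{A game satisfying (A)}
\KwOut{A strong equilibrium}
$S_0:=\emptyset$, $T:=0$\;
\While{$|S_T|<k$}{
 $T:=T+1$\;
 find a largest multiset $F$ of trajectories of arrival time $T$ such that $S_{T-1}+F$ is a schedule\;
 $S_T:=S_{T-1}+F^*$, with $F^*$ from Lemma~\ref{lem:secure}\;
}
\Return the profile from Lemma~\ref{lem:realize}\;
\caption{\textsc{GroupRouting}}\label{alg}
\end{algorithm2e}

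\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemma~\ref{lem:secure}, every $S_T$ is secure. It is $T$-complete, since an open terminal slot of arrival time $T$ would allow $|F|+1$ trajectories. So the sequence is admissible.

Consider a compatible set $I$ of players with $\ell_i\le T$ that are not yet scheduled in $S_{T-1}$. Send them along their shortest paths, entering each edge $e=(v,w)$ at time $T-\dist(v,t)\ge0$. For such an edge, $\dist(v,t)=\tau(e)+\dist(w,t)$. Hence every trajectory through this slot arrives at time $T$ or later, and $S_{T-1}$ does not use the slot. It follows that $|F|\ge|I|$. This proves termination and (b). Property (a) holds because $S_{\ell-1}=\emptyset$ and $F$ is largest. Lemma~\ref{lem:realize} provides the strong equilibrium.

For the running time, truncate all capacities at $k$, which does not change the game. In a given round, let $d(v)$ be the distance to $v$ from the sources that still have unscheduled players. Rounds with $T<d(t)$ add nothing and are skipped. Every other round schedules a player. So at most $k$ rounds are executed, and $T\le d(t)+k-1$ in each of them. A slot $((v,w),\theta)$ of the set $X$ satisfies
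\[
d(v)\le\theta\le T-\dist(v,t)\le d(v)+k-1 .
\]
Thus $X$ has at most $k$ slots and $k^2$ seats per edge. Finding $F$ is a maximum flow problem with vertex capacities on $X$. The compression and Lemma~\ref{lem:stable} take time polynomial in the number of seats.
\end{proof}

The loop of Algorithm~\ref{alg} can equally be started from any admissible sequence. We use this in the next section.

\section{Approximating the Best Equilibrium}\label{sec:hard}

By Theorem~\ref{thm:pos}, Algorithm~\ref{alg} approximates the best PNE within $k/4+O(1)$. Unless $\mathrm P=\mathrm{NP}$, the constant $1/4$ is optimal under (A), and the linear order is optimal already for symmetric games.

\begin{theorem}\label{thm:hard}
Given a game with one sink on an acyclic network with unit capacities and a number $K$, it is NP-hard to distinguish whether some PNE costs at most $K$ or every PNE costs more than $\gamma kK$,
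\begin{enumerate}
\item[(a)] for $\gamma=1/4-\varepsilon$ with any fixed $0<\varepsilon<1/4$, and
\item[(b)] for $\gamma=1/61$, even if the game is symmetric.
\end{enumerate}
\end{theorem}

We reduce from the NP-complete problem of deciding whether a graph $H=(V_H,E_H)$ has a vertex cover of size at most $q$~\cite{Karp}. Assume that $q\ge1$, that $E_H\neq\emptyset$ and that no vertex is isolated. Put $M=|E_H|+q$.

Both reductions use $M$ \emph{supply links}, namely $h_\alpha$ for $\alpha\in E_H$ and $y_1,\dots,y_q$. Their feeders are specified later. They lead into the following \emph{core}, which has a parameter $c$:
\begin{itemize}
\item a chain $w_1,\dots,w_k$, with exits $o_i:[w_i]$ of transit time $c+1$,
\item links $a_v:[y_1,\dots,y_q,w_k]$ for $v\in V_H$,
\item exits $g_{\alpha,v}:[h_\alpha,a_v]$ of transit time $c$, for $\alpha\in E_H$ and $v\in\alpha$.
\end{itemize}

\begin{lemma}\label{lem:no}
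Suppose that $H$ has no vertex cover of size at most $q$. If each supply link sends at most one player into the core in a PNE, then this PNE uses no exit $o_i$.
\end{lemma}

\begin{proof}
At most $q$ of the links $a_v$ are entered from supply links. So there is an edge $\alpha=\{v,v'\}$ such that neither $a_v$ nor $a_{v'}$ is entered in this way. At least one of the two exits of $\alpha$, say $g_{\alpha,v}$, is never entered from $h_\alpha$. By $(*)$, a user of $o_i$ could follow $w_i,\dots,w_k,a_v,g_{\alpha,v}$ without waiting and arrive earlier.
\end{proof}

Conversely, let $U=\{v_1,\dots,v_r\}$ be an inclusion-minimal vertex cover with $r\le q$. Every $v_i$ lies on an edge $\alpha_i$ whose other end is outside $U$. The \emph{cover routing} uses the following links, all at time~1.
\begin{itemize}
\item For each $\alpha$, one trajectory uses $h_\alpha,g_{\alpha,v}$. Here $v$ is the end of $\alpha$ outside $U$ if there is one, and either end otherwise.
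\item For each $i\le r$, one trajectory uses $y_i,a_{v_i},g_{\alpha_i,v_i}$.
\end{itemize}
These trajectories are disjoint and do not wait. In both reductions no link can be reached before time~1. Whenever one of the trajectories enters a core link, all higher feeders are full at time~1. So (S1) and (S2) hold in the core. Moreover, no slot $(g_{\alpha,v},1)$ is open: it is full if $v\notin U$, and both of its feeders are full if $v\in U$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $c=0$, $k=\lceil M^2/\varepsilon\rceil$ and $K=2k+M^2$. Feed each supply link by an edge of transit time one from its own source, which has one player. The other $k-M$ players start at $s$.

If a small cover exists, take the cover routing as $S_1$. It is secure and $1$-complete, so we can continue with Algorithm~\ref{alg}. The exits $o_i$ allow $k-M$ trajectories of arrival time~2. At most $M$ players remain after that round, and they arrive by time $M+2$. This gives a PNE of cost at most $K$.

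Otherwise, Lemma~\ref{lem:no} shows that in every PNE all players from $s$ pass $w_k$, at distinct times. The cost is at least $(k-M)^2/2>k^2/2-kM$. This exceeds $(1/4-\varepsilon)kK$, because $2\varepsilon k\ge M+M^2/4$.
\end{proof}

With a single source, the network itself has to cut off the supply after one time step.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $c=3$, $k=200M$ and $K=5k$. Arrange the supply links in a chain $z_1,\dots,z_{M+1}$, with the $h_\alpha$ first, then $y_1,\dots,y_q$, and one new link at the end. For $j=1,2$, add the links $p_j:[s]$ and $d_j:[p_j,z_{M+1}]$ and the exits
\[
f_j^0:[\sigma_j,d_j],\qquad f_j^1:[p_j],\qquad f_j^2:[d_j].
\]
The superscript of an exit is its transit time, and $\sigma_j$ is an edge of transit time two from $s$ to the tail of $f^0_j$.

\emph{A small cover exists.} Consider the following trajectories, for $j=1,2$. Each enters its first edge just in time for its first link, and enters connectors without waiting.
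\begin{center}
\begin{tabular}{ll}
links and entry times & arrival\\\hline
$p_j,d_j,f_j^0$ at time 1 & 1\\
$f_j^0$ from $\sigma_j$, once at each of the times 2, 3, 4 & 2, 3, 4\\
$p_j,f_j^1$, once at each of the times 2, 3 & 3, 4\\
the cover routing & 4\\
$z_{|E_H|+r+1},\dots,z_{M+1}$ at time 1, then $d_1,f_1^2$ at time 2 & 4\\
$z_1,\dots,z_{M+1},d_2,f_2^2$ at time 2 & 4
\end{tabular}
\end{center}
Let $S_T$ contain those that arrive by time $T$. We check that $S_0,\dots,S_4$ is admissible.

Each edge leaving $s$ and each link other than an exit is used during an initial segment of its reachable time steps, in order of arrival times. So (S1) cannot fail because of an earlier slot of the same edge or connector, and all waiting at $s$ satisfies (S2). The only other wait is for $d_1$, whose slot at time~1 is filled from the higher feeder $p_1$.

Outside the core, a feeder other than the first is used in three situations. The exit $f_j^0$ is entered from $d_j$ at time~1, when nobody can have traversed $\sigma_j$. A link $z_i$ with $i>1$ is entered from $s$ at time~1, when $z_{i-1}$ is full. The link $d_1$ is entered from $z_{M+1}$ at time~2, and $p_1$ is full at times 1 and~2. Hence each $S_T$ is secure.

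For completeness, the slots $(f_j^1,1)$ and $(f_j^2,1)$ are cut off by $S_1$, and the slots $(g_{\alpha,v},1)$ are not open for $S_4$. Every other reachable terminal slot of arrival time $T\le4$ is full for $S_T$.

The chain $w_1,\dots,w_k$ is still unused, so Algorithm~\ref{alg} lets all remaining players arrive at time~5. The resulting PNE costs at most $K$.

\emph{No small cover exists.} Fix a PNE. We claim that a player who enters a link $z_h$ at a time $\theta\ge2$ arrives by time $\theta+2$. Let Player $i$ be a counterexample with $\theta$ minimal.

At least $\theta+1$ players use each $\sigma_j$, since otherwise $i$ could arrive by time $\theta+2$ along $\sigma_j,f_j^0$. These players fill $f_j^0$ at the times $2,\dots,\theta+2$. So anyone who enters $d_j$ at time $\theta$ or later arrives at time $\theta+2$ or later. This has two consequences.
\begin{itemize}
\item A player who enters $p_j$ at time $\theta$ does not continue to $d_j$, because $f_j^1$ is faster.
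\item A player who entered $z_{M+1}$ before time $\theta$ and is still waiting for some $d_j$ at time $\theta$ entered $z_{M+1}$ at time~1, by the minimality of $\theta$. There is at most one such player.
\end{itemize}
Choose $j$ such that no player of the second kind waits for $d_j$. Let $i$ continue from $z_h$ along $z_{h+1},\dots,z_{M+1},d_j,f_j^2$. This changes nothing before time $\theta$, and it does not change the traffic on $p_j$. So $i$ does not wait from $z_h$ on and arrives at time $\theta+2$. This contradiction proves the claim.

A player who enters a supply link at time $\theta$ and continues into the core arrives at time $\theta+3$ or later. By the claim, $\theta=1$. Hence Lemma~\ref{lem:no} applies. All but at most $M$ players therefore use one of the six edges $\sigma_1,\sigma_2,p_1,p_2,z_{M+1},w_k$. At most $6T$ of these players arrive by time $T$, so the cost is at least
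\[
\frac{(k-M)^2}{12}=\frac{(0.995\,k)^2}{12}>\frac{5k^2}{61}=\frac{k}{61}\,K.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

In symmetric games with edge priorities, the worst-case Price of Anarchy is $\frac{k+1}2$ by~\cite{SSV}, and the worst-case Price of Stability is $\frac{k(k+1)}{4k-2}$ by Theorem~\ref{thm:pos}. The latter value does not increase if we require stability against coalitions or computation in polynomial time.

Two related constants remain undetermined. For symmetric games, the best approximation factor for the cheapest PNE lies between $k/61$ and $k/4+O(1)$, unless $\mathrm P=\mathrm{NP}$. For one source and several sinks, Proposition~\ref{prop:limits} shows that the PoS can exceed $\rho_k$. Our proof does not carry over to that case, because exchanging the continuations of two trajectories would exchange their sinks. Is $2-\sqrt3$ the correct leading constant there?

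\end{document}
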